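\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\HL}{{\mathfrak M}}
\newcommand{\bmo}{{\mathfrak{bmo}}}
\newcommand{\BMO}{{B\!M\!O}}
\newcommand{\Hlog}{\cH^{\log}}
\newcommand{\Hsq}{\cH^{\sqrt{\log}}}
\newcommand{\Hsh}{\cH^{\log}_{\sharp}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A square root in the endpoint div-curl lemma]{A square root phenomenon\\ in the endpoint div-curl lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

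\begin{abstract}
The wedge product of two closed forms on $\bR^n$, one in $\cH^1$ and the other in $\BMO$, is known to belong to $\Hlog$. We prove that it belongs to a strictly smaller space. Conversely, when the logarithm is replaced by its square root, every element of the resulting Hardy-Orlicz space is a sum of a bounded number of such products. The square root is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Hardy spaces entered the theory of compensated compactness with the work of Coifman, Lions, Meyer and Semmes \cite{CLMS}. Let $n\geq2$, and let $F$ and $G$ be vector fields on $\bR^n$ with $\curl F=0$ and $\dv G=0$. They showed that $F\cdot G\in\cH^1$ when $F\in L^p$, $G\in L^{p'}$ and $1<p<\infty$. The conclusion persists for $F\in\cH^1$ and $G\in L^\infty$, see \cite{ART}.

This paper is about the case $F\in\cH^1$, $G\in\BMO$. The product is then a distribution, defined as in \cite{BIJZ} by $\langle F\cdot G,\phi\rangle:=\langle\phi G,F\rangle$. We call it a \emph{div-curl product}, and we denote by $\cX$ the space of finite sums of div-curl products. Since constants matter, we use the norm $\|G\|_{\BMO^+}:=\|G\|_{\BMO}+|G_\bB|$, where $G_\bB$ is the mean on the unit ball.

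Let us recall the known results. Bonami, Feuto and Grellier \cite{BFG} proved that, for $G$ in the smaller space $\bmo$, the product is in the Hardy-Orlicz space with Orlicz function $u/\log(e+u)$ and weight $1/\log(e+|x|)$. Bonami, Grellier and Ky \cite{BGK} removed the restriction on $G$ and found a smaller target:
\begin{equation}\label{bgk}
\|F\cdot G\|_{\Hlog}\leq C\|F\|_{\cH^1}\|G\|_{\BMO^+}.
\end{equation}
Here $\Hlog$ is defined by the condition $\int\theta(x,\cM h(x))\,dx<\infty$ on the maximal function, with
$$\theta(x,u):=\frac u{\log(e+|x|)+\log(e+u)}.$$
There are versions of \eqref{bgk} for other Hardy spaces, see for instance \cite{ZYY,ZF}. Several facts suggest that $\Hlog$ is the right target. It is optimal in the sense of duality \cite{BGK,ZF}. For holomorphic functions in the half-plane it is exactly the set of products \cite{BK}. Finally, Bonami, Feuto, Grellier and Ky \cite{BFGK} proved that every element of $\Hlog$ is an \emph{infinite} sum of div-curl products, with control of the norms.

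We show that \eqref{bgk} can nevertheless be improved. This does not contradict \cite{BFGK}, because the spaces involved are not locally convex. The gain appears when the Littlewood-Paley pieces of $F\cdot G$ are averaged along hyperplanes.

Write $x=(s,y)\in\bR\times\bR^{n-1}$, and let $\bB'$ be the unit ball of $\bR^{n-1}$. Fix radial nonnegative functions $\varphi\in\mathcal C_c^\infty(\bB)$ and $\zeta\in\mathcal C_c^\infty(\bB')$ of integral $1$, with $\zeta$ equal to a positive constant near $0$. Put $\Psi:=\partial_s^2\varphi$, and denote by $\Psi_t$, $\zeta_t,\dots$ the dilations that preserve the $L^1$ norm. For an integer $L\geq1$, let
\begin{align*}
T_{t,L}h(s,y)&:=\int_{\bR^{n-1}}(h*\Psi_t)(s,z)\,\zeta_{Lt}(y-z)\,dz,\\
S_Lh(s)&:=\Big(\iint_{|s'-s|<t<1/L}\|T_{t,L}h(s',\cdot)\|^2_{L^{1/2}(\bB')}\,\frac{ds'dt}{t^2}\Big)^{1/2}.
\end{align*}
Thus $S_L$ is an area function built on plates of eccentricity $L$. We measure it with the Orlicz function
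$$\Phi_L(u):=\frac u{L+L^{-1}\log(e+u)}.$$
Note that $\Phi_1(u)\sim u/\log(e+u)$, whereas $\sup_L\Phi_L(u)\sim u/\sqrt{\log(e+u)}$. Let
$$[h]:=\inf\Big\{\lambda>0:\ \int_{-1}^1\sup_{L\geq1}\Phi_L\big(S_Lh(s)/\lambda\big)\,ds\leq1\Big\}.$$
We define $\Hsh(\bR^n)$ by the quasi-norm
$$\|h\|_{\Hsh}:=\|h\|_{\Hlog}+\sup_\tau\frac{[h\circ\tau]}{\log(e+|\tau(0)|)},$$
where $\tau$ runs over the isometries of $\bR^n$.

\begin{thm}\label{A}
Let $F\in\cH^1(\bR^n,\bR^n)$ and $G\in\BMO(\bR^n,\bR^n)$ satisfy $\curl F=0$ and $\dv G=0$. Then
$$\|F\cdot G\|_{\Hsh}\leq C\|F\|_{\cH^1}\|G\|_{\BMO^+}.$$
The space $\Hsh(\bR^n)$ is strictly contained in $\Hlog(\bR^n)$.
\end{thm}

In particular the sums in \cite{BFGK} cannot be taken finite. The next theorem determines the Hardy-Orlicz spaces for which they can. Let $\Hsq$ be defined like $\Hlog$, with $\theta$ replaced by
$$\vartheta(x,u):=\frac u{\log(e+|x|)+\sqrt{\log(e+u)}}.$$
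We also fix $\chi\in\mathcal C_c^\infty(\bR^{n-1})$ equal to $1$ on $3\bB'$.

\begin{thm}\label{B}\
\begin{enumerate}
\item[(i)] Every $h\in\Hsq(\bR^n)$ is a sum of $2n+1$ div-curl products $F_i\cdot G_i$, with
$\sum_i\|F_i\|_{\cH^1}\|G_i\|_{\BMO^+}\leq C\|h\|_{\Hsq}$.
\item[(ii)] Let $a$ be a distribution on $\bR$, supported in $(-\frac12,\frac12)$, with $\langle a,1\rangle=0$. Then
$$a\otimes\chi\in\cX\iff a\otimes\chi\in\Hsh(\bR^n)\iff a\in\Hsq(\bR).$$
\item[(iii)] Let $\Phi$ be increasing, with $\Phi(0)=0$ and $\Phi(u)/u$ bounded and nonincreasing. The space $\{h:\int\Phi(\cM h)\,dx<\infty\}$ is contained in $\cX$ if and only if $\Phi(u)\geq cu/\sqrt{\log(e+u)}$ for some $c>0$.
\end{enumerate}
\end{thm}

By (ii), Theorem \ref{A} is exact on distributions that depend locally on one variable. Our last statement concerns the smallest possible target, which is $\cX$ itself. It also explains why the usual maximal function cannot express Theorem \ref{A}. A vector space $E$ of measurable functions is \emph{solid} if $k\in E$ whenever $|k|\leq|k'|$ a.e. for some $k'\in E$.

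\begin{thm}\label{C}\
\begin{enumerate}
\item[(i)] Every $h\in\cX$ is a sum of $2n+1$ div-curl products. The infimum of $\sum\|F_i\|_{\cH^1}\|G_i\|_{\BMO^+}$ over these representations makes $\cX$ a quasi-Banach space.
\item[(ii)] Some $h\in\Hsq(\bR^n)$ is not a sum of $n-1$ div-curl products.
\item[(iii)] Let $E$ be a solid space containing $\cM(F\cdot G)$ for all div-curl products. Then $\cM h\in E$ for all $h\in\Hlog(\bR^n)$.
\end{enumerate}
\end{thm}

So $\Hsq\subset\cX\subset\Hsh\subsetneq\Hlog$, and no size condition on $\cM h$ characterizes $\cX$. We do not have an intrinsic description of the whole of $\cX$, and we do not claim that it equals $\Hsh$. Nor do we know the least number of terms, which lies between $n$ and $2n+1$.

The square root comes from the following fact: if $G\in\BMO$ is divergence free, then the \emph{square} of its normal component, integrated on parallel slices, is again in $\BMO$. The cancellation behind this is familiar from estimates for the pressure in fluid mechanics, see for instance \cite{SV}. In the plane, the fact is close to the martingale behavior of Zygmund functions \cite{AP}.

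\medskip

The proofs are written for a closed $\ell$-form in $\cH^1$ and a closed $(n-\ell)$-form in $\BMO$, with $1\leq\ell\leq n-1$. The statements above are the case $\ell=1$, and $\ell=n-1$ exchanges the roles of $\dv$ and $\curl$. All of them, except Theorem \ref{C} (ii), are proved for every $\ell$, with $\binom n\ell+n+1$ in place of $2n+1$.

Section 2 contains what we need on Hardy-Orlicz spaces, and Section 3 on closed forms. Section 4 deals with finite sums and proves the factorization. Section 5 gives the new estimate. Section 6 completes the proof of Theorem \ref{C}.

The letters $C$ and $c$ stand for positive constants that may change at each occurrence, and $A\sim B$ means $cA\leq B\leq CA$. We write $g_B$ for the mean of $g$ on $B$, and $\HL$ for the Hardy-Littlewood maximal operator. All functions are real valued.

\section{Some facts about Hardy-Orlicz spaces}

Put $\cM h:=\sup_{t>0}|h*\varphi_t|$. Let $\wp(x,u)$ be one of the functions $\theta(x,u)$, $\vartheta(x,u)$, $\vartheta(0,u)$. The space $L^\wp$ is defined by $\int\wp(x,|k|)\,dx<\infty$, and $\cH^\wp$ by $\cM h\in L^\wp$. Both carry the Luxemburg quasi-norm. These $\wp$ are growth functions of class $\mathbb A_1$ and critical lower type $1$ (see \cite[Section 2]{HYY}), so the following results apply in every dimension.

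\begin{enumerate}
\item[(H1)] The space $\cH^\wp$ does not depend on the choice of the test function $\varphi$ of integral $1$ \cite{LHY}.
\item[(H2)] A distribution $h$ is in $\cH^\wp$ if and only if $h=\sum b_j$ in $\cS'$, where $b_j$ is bounded, has mean zero and is supported in a ball $B_j$, and
$\sum_j\int_{B_j}\wp(x,\|b_j\|_\infty)\,dx<\infty$.
If $\|h\|_{\cH^\wp}\leq1$, this sum can be taken at most $C$ \cite[Theorem 3.1]{K}.
\item[(H3)] Let $\psi\in\mathcal C_c^\infty(\bR)$ be even, nonzero and of mean zero. A compactly supported distribution $a$ is in $\cH^\wp(\bR)$ if its area function
$$s\mapsto\Big(\iint_{|s'-s|<t}|a*\psi_t(s')|^2\,\frac{ds'dt}{t^2}\Big)^{1/2}$$
is in $L^\wp(\bR)$ \cite{HYY}.
\end{enumerate}

For $0<\varepsilon<1$ we have $\log(e+u)\leq\log(e+\varepsilon u)+\log(1/\varepsilon)$, hence
\begin{equation}\label{type}
\varepsilon\Phi_L(u)\leq\Phi_L(\varepsilon u)\leq\varepsilon\big(1+\log(1/\varepsilon)\big)\Phi_L(u).
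\end{equation}
So $\Phi_L$ is increasing and subadditive. Together with $S_L(h+h')\leq2S_Lh+2S_Lh'$, this shows that $\|\cdot\|_{\Hsh}$ is a quasi-norm.

\begin{lem}\label{tensor}
Let $a$ be as in Theorem \ref{B} (ii). Then
$$[a\otimes\chi]<\infty\ \Longrightarrow\ a\in\Hsq(\bR)\ \Longrightarrow\ a\otimes\chi\in\Hsq(\bR^n).$$
\end{lem}

\begin{proof}
Here the constants may depend on $a$. The function $\psi(s):=\int\Psi(s,y)\,dy$ is as in (H3), and is supported in $[-1,1]$. Let $A_L$ be the area function of $a$, restricted to $t<1/L$. For such $t$ and $y\in\bB'$ we have $T_{t,L}(a\otimes\chi)(s,y)=a*\psi_t(s)$. So $S_L(a\otimes\chi)=|\bB'|^2A_L$. If $[a\otimes\chi]<\infty$, then $\sup_L\Phi_L(A_L)$ is integrable on $(-1,1)$, and $A_1$ is finite a.e. there.

Since $a$ has finite order, $|a*\psi_t|\leq Ct^{-m}$ for $t<1$ and some $m\geq1$. Hence $A_1\leq A_L+CL^m$. Given $s$, let $L$ be the integer part of $\sqrt{\log(e+A_1(s))}$. When $A_1(s)$ exceeds a fixed constant we get $A_L(s)\geq A_1(s)/2$, and therefore
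$$\Phi_L(A_L(s))\geq\frac{A_1(s)}{6\sqrt{\log(e+A_1(s))}}.$$
Thus $\int_{-1}^1\vartheta(s,A_1)\,ds<\infty$. In the remaining part of the area function, either $t\geq1$ or $|s|\geq1$. There the integrand vanishes unless $t\geq c(1+|s|)$, and $|a*\psi_t|\leq Ct^{-2}$ because $\langle a,1\rangle=0$. This part is at most $C(1+|s|)^{-2}$, and (H3) gives the first implication.

For the second one, (H1) lets us define $\cM$ with a tensor product of test functions. Then $\cM(a\otimes\chi)(s,y)\leq C\cM a(s)$. Moreover $\cM(a\otimes\chi)(x)\leq C|x|^{-n-1}$ for large $x$, since $a\otimes\chi$ has compact support and mean zero.
\end{proof}

\begin{lem}\label{example}
Let $\Phi$ be as in Theorem \ref{B} (iii), and assume that $\liminf_{u\to\infty}\Phi(u)\sqrt{\log u}/u=0$. There is a compactly supported distribution $h$ with $\int\Phi(\cM h)\,dx<\infty$ and $[h]=\infty$.
\end{lem}

\begin{proof}
For $j\geq1$ choose $\mu_j\geq e$ such that $r_j:=\sqrt{\log\mu_j}/\mu_j$ satisfies $r_j\leq2^{-j-2}$ and $r_j\Phi(\mu_j)\leq2^{-j}$. Take disjoint intervals $I_j\subset(0,\frac13)$ of length $r_j$. Divide $I_j$ into an even number of equal parts, and let $a_j$ be alternately $\mu_j$ and $-\mu_j$ on these parts, and $0$ elsewhere. Then $a_j=p_j'$, with $p_j$ supported in $\overline{I_j}$, and $\|p_j\|_1$ tends to $0$ as the number of parts grows.

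Let $\chi$ be supported in $R\bB'$. The function $\cM(a_j\otimes\chi)$ is bounded by $C\mu_j$, and also by $C\|p_j\|_1\operatorname{dist}(x,I_j\times R\bB')^{-n-1}$. We take enough parts to ensure that both $\|p_j\|_1$ and the integral of $\cM(a_j\otimes\chi)$ outside $2I_j\times2R\bB'$ are at most $2^{-j}$. Put $a:=(\sum p_j)'$ and $h:=a\otimes\chi$. As $\Phi$ is subadditive and $\Phi(u)\leq Cu$,
$$\int\Phi(\cM h)\,dx\leq C\sum_j\big(r_j\Phi(\mu_j)+2^{-j}\big)<\infty.$$
On the other hand $\cM a\geq\mu_j$ a.e. on $I_j$, so $\int_{I_j}\vartheta(s,\cM a)\,ds\geq c$ for all $j$. Hence $a\notin\Hsq(\bR)$, and $[h]=\infty$ by Lemma \ref{tensor}.
\end{proof}

The choice $\Phi(u)=u/\log(e+u)$ shows that $\Hsh\neq\Hlog$.

\section{Closed forms and atoms}

We fix $1\leq\ell\leq n-1$ and put $D:=\binom n\ell$. The space $\Lambda^\ell$ of alternating $\ell$-forms has its orthonormal basis $\{e^I\}$, and $n$-forms are identified with functions. Let $\cH^1_d$ be the space of closed $\ell$-forms with coefficients in $\cH^1$. Let $\BMO_d$ be the space of closed $(n-\ell)$-forms with coefficients in $\BMO$. The product $f\wedge g$ is defined coefficient by coefficient, and is continuous from $\cH^1\times\BMO^+$ to $\cS'$ \cite{BIJZ}. We denote by $\cX_\ell$ the linear span of the $f\wedge g$ with $f\in\cH^1_d$ and $g\in\BMO_d$, so that $\cX_1=\cX$.

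Upper estimates reduce to the case $\ell=1$. Indeed, for $f\in\cH^1_d$ we have $\hat f=|\xi|^{-2}\xi\wedge\iota_\xi\hat f$, where $\iota_\xi$ is the interior product. Since Riesz transforms are bounded on $\cH^1$, this gives closed $1$-forms $F_I$ such that
\begin{equation}\label{reduce}
f\wedge g=\sum_{|I|=\ell-1}F_I\wedge(e^I\wedge g),\qquad\|F_I\|_{\cH^1}\leq C\|f\|_{\cH^1}.
\end{equation}
Each term is a div-curl product. In particular \eqref{bgk} holds for forms.

A \emph{closed atom} related to a ball $B$ is a closed $\ell$-form $a$ supported in $B$ with $\|a\|_2\leq|B|^{-1/2}$. It satisfies
\begin{equation}\label{mean}
\int a\wedge g=0\quad\text{for every closed $(n-\ell)$-form $g\in L^2_{loc}$}.
\end{equation}
To see this, regularize $g$, write it as an exact form and integrate by parts. In particular $a$ has mean zero and $\|a\|_{\cH^1}\leq C$. By the theorem of Lou and McIntosh \cite{LM} (see also \cite{BFGK}), every $f\in\cH^1_d$ can be written $\sum\lambda_ja_j$, with closed atoms $a_j$ and $\sum|\lambda_j|\leq C\|f\|_{\cH^1}$.

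The next two lemmas are standard. The first is the freezing argument used in \cite{BIJZ,BFG,BGK}.

\begin{lem}\label{freeze}
Let $a_j$ be closed atoms related to balls $B_j$, let $f=\sum\lambda_ja_j$ with $\sum|\lambda_j|<\infty$, and let $g\in\BMO_d$. Then
$$f\wedge g=\sum_j\lambda_j\,a_j\wedge g_{B_j}+r,\qquad\|r\|_{\cH^1}\leq C\|g\|_{\BMO}\sum_j|\lambda_j|,$$
and the series converges absolutely in $\cS'$.
\end{lem}

\begin{proof}
By continuity $f\wedge g=\sum\lambda_ja_j\wedge g$, with absolute convergence. By \eqref{mean} and the inequalities of H\"older and John-Nirenberg, $a_j\wedge(g-g_{B_j})$ is $C\|g\|_{\BMO}$ times an $L^{3/2}$-atom of $\cH^1$.
\end{proof}

\begin{lem}\label{top}
There are $(n-\ell)$-tuples $J_1,\dots,J_n$ with the following property. A bounded function $b$ of mean zero, supported in a ball $B$, can be written
$$b=\sum_{i=1}^nc_i\,a_i\wedge e^{J_i},\qquad|c_i|\leq C|B|\,\|b\|_\infty,$$
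with closed atoms $a_i$ related to $B$. Consequently, every $r\in\cH^1$ is of the form $\sum_{i=1}^nf_i\wedge e^{J_i}$, with $f_i\in\cH^1_d$ and $\|f_i\|_{\cH^1}\leq C\|r\|_{\cH^1}$.
\end{lem}

\begin{proof}
By \cite{Bo}, $b=\sum\partial_iu_i$ with $u_i\in W^{1,2}_0(B)$ and $\|\nabla u_i\|_2\leq C\|b\|_2$. Partition $\{1,\dots,n\}$ into $\{i\}$, $I_i$ and $J_i$, with $|I_i|=\ell-1$. Then $\partial_iu_i=\pm(du_i\wedge e^{I_i})\wedge e^{J_i}$. The last assertion follows from the atomic decomposition of $r$.
\end{proof}

We also need closed bump forms. Let $\eta$ be smooth, equal to $1$ on $[-\frac12,\frac12]^n$ and supported in $(-1,1)^n$. For a basis form $e^J=e^{j_1}\wedge e^{J'}$ put $\Theta^J:=d(\eta\,x_{j_1}e^{J'})$. For a cube $Q$ with center $x_Q$ and side $l(Q)$, the form
$$\Theta^J_Q(x):=\Theta^J\big((x-x_Q)/l(Q)\big)$$
is closed, equals $e^J$ on $Q$ and is supported in $2Q$. It satisfies $|\Theta^J_Q|+l(Q)|\nabla\Theta^J_Q|\leq C$.

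\section{Sums of wedge products}

Let $\mathbf g=(g_1,\dots,g_M)$ be a finite family in $\BMO_d$. For a ball $B$ and $\alpha\in\Lambda^{n-\ell}$, put
$$|\alpha|_{\mathbf g,B}:=\min\Big\{|z|:\ z\in\bR^M,\ \sum_iz_i(g_i)_B=\alpha\Big\},$$
with the value $\infty$ if there is no such $z$.

\begin{lem}\label{crit}
Let $a_j$ be closed atoms related to balls $B_j$, and assume that $\sigma:=\sum_j|\alpha_j|_{\mathbf g,B_j}<\infty$. Then $\sum a_j\wedge\alpha_j$ converges absolutely in $\cS'$. Its sum is $\sum_{i=1}^Mf_i\wedge g_i+r$, where $f_i\in\cH^1_d$ and
$$\|f_i\|_{\cH^1}\leq C\sigma,\qquad\|r\|_{\cH^1}\leq C\sigma\sum_i\|g_i\|_{\BMO}.$$
\end{lem}

\begin{proof}
Let $(z_{ji})_i$ realize the minimum for $\alpha_j$, and apply Lemma \ref{freeze} to $f_i:=\sum_jz_{ji}a_j$ and $g_i$.
\end{proof}

We will choose $\mathbf g$ at random. This requires a classical type of estimate for random matrices.

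\begin{lem}\label{matrix}
Let $Z$ be a $q\times(D+1)$ random matrix, $q\leq D$, whose entries are independent and have densities bounded by $K$. Almost surely $Z$ has a right inverse $Z^+$, and $\mathbb E\|Z^+\|\leq CK$, with $C$ depending only on $D$.
\end{lem}

\begin{proof}
Let $Y_p$ be the component of the row $Z_p$ orthogonal to the other rows. Fix these other rows, and choose orthonormal vectors $u,v$ orthogonal to all of them. The squares of the $2\times2$ minors of $(u,v)$ add up to $1$, so one minor has modulus at least $1/(D+1)$. Conditioning on the entries of $Z_p$ outside this minor, we see that $(Z_p\cdot u,Z_p\cdot v)$ has density at most $(D+1)K^2$. Hence $\mathbb P(|Y_p|<\varepsilon)\leq CK^2\varepsilon^2$, and $\mathbb E|Y_p|^{-1}\leq CK$. Take for $Z^+$ the matrix with columns $Y_p/|Y_p|^2$.
\end{proof}

From now on $N:=D+n+1$.

\begin{thm}\label{finite}
Let $f_m\in\cH^1_d$ and $g_m\in\BMO_d$ be such that
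$$\Sigma:=\sum_m\big(\|f_m\|_{\cH^1}\|g_m\|_{\BMO^+}\big)^{1/2}<\infty.$$
There are $\tilde f_i\in\cH^1_d$ and $\tilde g_i\in\BMO_d$ with
$$\sum_mf_m\wedge g_m=\sum_{i=1}^N\tilde f_i\wedge\tilde g_i,\qquad\sum_{i=1}^N\|\tilde f_i\|_{\cH^1}\|\tilde g_i\|_{\BMO^+}\leq C\Sigma^2.$$
The same holds with $\bmo$ in place of $\BMO^+$.
\end{thm}

\begin{proof}
We normalize so that $\|f_m\|_{\cH^1}=\|g_m\|_{\BMO^+}$ for each $m$. Decompose $f_m=\sum_j\lambda_{mj}a_{mj}$ into closed atoms related to balls $B_{mj}$. Then $\sum_{m,j}|\lambda_{mj}|\leq C\Sigma$, and Lemma \ref{freeze} gives
$$\sum_mf_m\wedge g_m=\sum_{m,j}\lambda_{mj}\,a_{mj}\wedge(g_m)_{B_{mj}}+r,\qquad\|r\|_{\cH^1}\leq C\Sigma^2.$$
Let $\xi_{im}$ be independent standard Gaussian variables, and put
$$\tilde g_i:=\sum_m\xi_{im}g_m,\qquad1\leq i\leq D+1.$$
These series converge in norm almost surely, and $\mathbb E\|\tilde g_i\|_{\BMO^+}\leq\Sigma$. We claim that
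\begin{equation}\label{proj}
\mathbb E\,|(g_m)_B|_{\tilde{\mathbf g},B}\leq C\qquad\text{for all $m$ and $B$}.
\end{equation}
The $D$ coordinates of $((g_m)_B)_m$ are summable sequences. We may assume that they are not all zero. Let $w_1,\dots,w_q$ be an orthonormal basis of their span. Then $(g_m)_B=\sum_pw_p(m)\tau_p$ for some $\tau_p\in\Lambda^{n-\ell}$, and $\sum_pw_p(m)^2\leq1$. The variables $Z_{pi}:=\sum_m\xi_{im}w_p(m)$ are independent standard Gaussians, and $(\tilde g_i)_B=\sum_pZ_{pi}\tau_p$. So $z:=Z^+(w_p(m))_p$ satisfies $\sum z_i(\tilde g_i)_B=(g_m)_B$, and \eqref{proj} follows from Lemma \ref{matrix}.

By Markov's inequality, there is a choice of the $\xi_{im}$ for which
$$\sum_i\|\tilde g_i\|_{\BMO^+}+\sum_{m,j}|\lambda_{mj}|\,|(g_m)_{B_{mj}}|_{\tilde{\mathbf g},B_{mj}}\leq C\Sigma.$$
Lemma \ref{crit} yields $D+1$ products and a remainder of norm at most $C\Sigma^2$ in $\cH^1$. We add $r$ to this remainder, and Lemma \ref{top} gives the last $n$ products. The proof for $\bmo$ is identical, since $\bmo$ is a Banach space that contains the constants and embeds in $\BMO^+$.
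\end{proof}

So every $h\in\cX_\ell$ is a sum of $N$ products. Let $\|h\|_{\cX_\ell}$ be the infimum of $\sum_{i=1}^N\|f_i\|_{\cH^1}\|g_i\|_{\BMO^+}$ over these representations. It controls $|\langle h,\phi\rangle|$ for each $\phi\in\cS$. Theorem \ref{finite} gives
$$\Big\|\sum h_m\Big\|_{\cX_\ell}^{1/2}\leq C\sum\|h_m\|_{\cX_\ell}^{1/2}$$
for finite and infinite sums. Hence it is a complete quasi-norm, which proves Theorem \ref{C} (i). As $N$ is fixed, $\cX_\ell$ embeds continuously in every quasi-normed space of distributions in which the div-curl estimate holds.

We come to the factorization, which contains Theorem \ref{B} (i).

\begin{thm}\label{converse}
We have $\Hsq(\bR^n)\subset\cX_\ell$, with $\|h\|_{\cX_\ell}\leq C\|h\|_{\Hsq}$. If $\int\vartheta(0,\cM h)\,dx<\infty$, the $N$ factors $g_i$ can be taken in $\bmo$.
\end{thm}

\begin{proof}
Let $\|h\|_{\Hsq}=1$ and write $h=\sum b_j$ as in (H2), with $B_j=B(x_j,r_j)$. Put
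$$\mu_j:=\|b_j\|_\infty,\qquad\rho_j:=\log(e+|x_j|+r_j),\qquad\sigma_j:=\sqrt{\log(e+\mu_j)}.$$
Then
\begin{equation}\label{budget}
\sum_j\frac{\mu_j|B_j|}{\max(\rho_j,\sigma_j)}\leq C.
\end{equation}
We will construct a family $\mathbf g$ of $2D+1$ forms in $\BMO_d$, with $\BMO^+$ norms at most $C$, such that
\begin{equation}\label{goal}
\sum_j\mu_j|B_j|\max_J|e^J|_{\mathbf g,B_j}\leq C.
\end{equation}
Lemmas \ref{top} and \ref{crit} then write $h$ as a sum of $2D+1+n$ products with bounded norms, and Theorem \ref{finite} reduces this number to $N$.

\smallskip
\emph{Indices with $\rho_j\geq\sigma_j$.} Let $\lambda(x):=\log(e+|x|)$. For $e^J=e^{j_1}\wedge e^{J'}$ put
$$\Gamma^J:=d\big((K+\lambda)x_{j_1}e^{J'}\big)=(K+\lambda)e^J+x_{j_1}d\lambda\wedge e^{J'}.$$
The last term is bounded by $1$, so $\Gamma^J\in\BMO_d$. Moreover $\lambda_{B_j}\geq\rho_j-C$. If the constant $K$ is large enough, the $D\times D$ matrix with columns $(\Gamma^J)_{B_j}$ has an inverse of norm at most $1/\rho_j$. We put the $\Gamma^J$ in $\mathbf g$. By \eqref{budget}, these indices contribute at most $C$ to \eqref{goal}.

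\smallskip
\emph{Indices with $\rho_j<\sigma_j$.} Let $v$ be the sum of the functions $\sqrt{\mu_j}\,\mathbf 1_{B_j}$ over those of these indices for which $\mu_j\geq1$. By \eqref{budget}, $\|v\|_1\leq C$. Put $A:=2^{n+1}$. For $m\geq1$, let $\cQ_m$ be the set of maximal dyadic cubes with $v_Q>A^m$, and let $\cQ:=\bigcup\cQ_m$. For $Q\in\cQ_m$ we have $v_Q\leq2^nA^m$. So the families $\cQ_m$ are disjoint, and the cubes of $\cQ_{m+1}$ cover at most half of $Q$. The uncovered parts are pairwise disjoint, whence
\begin{equation}\label{carleson}
\sum_{Q\in\cQ}|Q|\leq C,\qquad\sum_{Q\in\cQ,\ Q\subset B}|Q|\leq2|B|\quad\text{for every ball }B.
\end{equation}
Choose a dyadic cube $Q_j$ with $Q_j\subset B_j\subset\kappa Q_j$, where $\kappa$ depends only on $n$. Let $m_j$ be the number of cubes of $\cQ$ containing $Q_j$. There is one in $\cQ_m$ whenever $A^m<\sqrt{\mu_j}$. Therefore $1+m_j\geq c\sigma_j^2$.

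For $1\leq i\leq D+1$ define
$$g_i:=\sum_{|J|=n-\ell}\Big(\xi_{iJ}\,e^J+\sum_{Q\in\cQ}\xi_{iJQ}\,\Theta^J_{\kappa Q}\Big),$$
where the $\xi$ are independent and uniformly distributed in $[-1,1]$. The sum over $\cQ$ converges in $L^1$ with norm at most $C$, so $g_i$ is closed. We bound its mean oscillation on a ball $B$ of radius $r$ by the argument of Garnett and Jones \cite{GJ}. In each dyadic generation with $l(Q)\geq r$, at most $C$ terms meet $B$, and each oscillates by at most $Cr/l(Q)$ on $B$. The cubes with $l(Q)<r$ whose terms meet $B$ lie in $CB$. By \eqref{carleson}, these terms have total $L^1$ norm at most $C|B|$. Thus $\|g_i\|_{\bmo}\leq C$ for every choice of the $\xi$.

Now fix $j$, and condition on the variables $\xi_{iJQ}$ with $Q\not\supset Q_j$. If $Q\supset Q_j$, then $\Theta^J_{\kappa Q}=e^J$ on $B_j$. So the $D\times(D+1)$ matrix with columns $(g_i)_{B_j}$ has independent entries. Each is a constant plus a sum of $1+m_j$ independent uniform variables. Its density is at most $C(1+m_j)^{-1/2}$, because $\int_\bR|\sin u/u|^k\,du\leq Ck^{-1/2}$ for $k\geq2$. We add the $g_i$ to $\mathbf g$. Lemma \ref{matrix} gives
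$$\mathbb E\max_J|e^J|_{\mathbf g,B_j}\leq C/\sigma_j.$$
By \eqref{budget}, the sum in \eqref{goal} has expectation at most $C$. So \eqref{goal} holds for some choice of the $\xi$.

\smallskip
For the last assertion, use (H2) with $\vartheta(0,u)$. The proof then applies with $\rho_j=1$ and $\Gamma^J=e^J$, and all the forms of $\mathbf g$ are in $\bmo$.
\end{proof}

\section{$\BMO$ estimates on slices}

In the two lemmas below, $G=(G_1,G')$ is a divergence free field with $\|G\|_{\BMO^+}\leq1$, and $G_1$ is its component along the $s$ axis. Fix a smooth function $0\leq\chi_0\leq1$, equal to $1$ on $4\bB$ and supported in $5\bB$.

\begin{lem}\label{key}
The function
$$\beta(s):=\int_{\bR^{n-1}}G_1(s,y)^2\chi_0(s,y)\,dy$$
satisfies $\|\beta\|_{L^1(\bR)}+\|\beta\|_{\BMO(\bR)}\leq C$.
\end{lem}

\begin{proof}
The $L^1$ bound follows from the John-Nirenberg inequality. Let $P\in W^{2,\infty}(\bR^n)$ be supported in a ball $B$. Since $2G-G_B$ is divergence free,
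$$\int\nabla^2P(G_B,2G-G_B)=\int\nabla(G_B\cdot\nabla P)\cdot(2G-G_B)=0.$$
It follows that
\begin{equation}\label{pressure}
\Big|\int\nabla^2P(G,G)\Big|=\Big|\int\nabla^2P(G-G_B,G-G_B)\Big|\leq C|B|\,\|\nabla^2P\|_\infty.
\end{equation}

Let $I$ be an interval of length $t\leq1$. Let $a$ be supported in $I$, with $|a|\leq1/t$ and $\int a\,ds=\int sa\,ds=0$. Then $a=\phi''$, where $\phi$ is supported in $I$, $|\phi'|\leq1$ and $|\phi|\leq t$. Put $P(s,y):=\phi(s)\chi_0(s,y)$. A partition of unity at scale $t$ splits $P$ into at most $Ct^{1-n}$ pieces. Each is supported in a ball of radius $Ct$ and has Hessian bounded by $C/t$. Applying \eqref{pressure} to each piece gives $|\int\nabla^2P(G,G)|\leq C$. On the other hand,
$$\big|\nabla^2P(G,G)-a(s)\chi_0G_1^2\big|\leq C|G|^2\mathbf 1_{5\bB}.$$
Therefore $|\int a\beta\,ds|\leq C$.

By duality there is an affine function $p_I$ with $\int_I|\beta-p_I|\leq C|I|$. For $|I|>1$ this holds with $p_I=0$. The slopes of $p_I$ and $p_{2I}$ differ by at most $C/|I|$. Summing over the intervals $2^kI$, we find that the slope of $p_I$ is at most $C/|I|$. So $p_I$ can be replaced by a constant.
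\end{proof}

Put $G^t:=G*\varphi_t$. We will use the standard bounds
\begin{equation}\label{bloch}
t|\nabla G^t|\leq C,\qquad|G^t(x)-G^t(x')|\leq C\log\big(2+|x-x'|/t\big).
\end{equation}
For a family $U=(U^t)_{t>0}$ of functions on $\bR^n$, let
$$\cA U(s,y):=\Big(\iint_{|s'-s|<t}|U^t(s',y)|^2\,\frac{ds'dt}{t^2}\Big)^{1/2}.$$
Let $\omega\in\mathcal C_c^\infty(\bR^n)$ have mean zero. Then $f\mapsto\cA(f*\omega_t)$ is bounded on $L^2$ by Plancherel's theorem. It is the norm of a convolution with the kernel $(\omega_t(x+t\nu e_1))_{\nu,t}$, which takes its values in $L^2((-1,1)\times(0,\infty),d\nu\,dt/t)$. The gradient of this kernel is bounded by $C|x|^{-n-1}$. By Calder\'on-Zygmund theory, the operator also maps $\cH^1$ to $L^1$.

The next lemma says that, on a plate of eccentricity $L$, the tangential part of $G$ is damped by the factor $1/L$.

\begin{lem}\label{plate}
Let $F$ be curl free with $\|F\|_{\cH^1}\leq1$. There are functions $U^t\geq0$ with $\|\cA U\|_1+\sup_t\|U^t\|_1\leq C$ such that, for all $t$, $L$, $s$ and $y$,
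$$|T_{t,L}(F\cdot G)(s,y)|\leq C\,W_{t,L}(s,y)\,(Lt)^{1-n}\int_{|z-y|<Lt}U^t(s,z)\,dz,$$
where $W_{t,L}:=\log(2L)+|G_1^t|+L^{-1}|G^t|$.
\end{lem}

\begin{proof}
Put
$$R^t:=(F\cdot G)*\Psi_t-G^t\cdot(F*\Psi_t).$$
We first show that $\|\cA R\|_1+\sup_t\|R^t\|_1\leq C$. The number $R^t(x)$ depends linearly and continuously on $F$. So we may assume that $F$ is a closed atom related to $B=B(x_0,r)$. Adding a constant to $G$ does not change $R^t$, and we will only use $\|G\|_{\BMO}\leq1$. So we may also assume that $G_B=0$. Then $\|F\cdot G\|_{\cH^1}\leq C$ by Lemma \ref{freeze}, which settles the first term of $R^t$.

For $t\leq r$, the second term is supported in $2B$. For $(s',y)\in2B$ and $|s'-s|<t$ we have $|G^t(s',y)|\leq C\HL(G\mathbf 1_{3B})(s,y)$. By the Cauchy-Schwarz inequality, these $t$ contribute at most $C\|G\mathbf 1_{3B}\|_2\|F\|_2\leq C$ to both quantities.

For $t>r$, the function $F*\Psi_t$ is supported in $B(x_0,2t)$ and bounded by $Crt^{-n-1}$. On this ball $|G^t|\leq C\log(2t/r)\leq C(t/r)^{1/2}$. So the second term has $L^1$ norm at most $C$. Its contribution to $\cA R(x)$ is at most $Cr^{1/2}(r+|x-x_0|)^{-n-1/2}$, whose integral is bounded. This proves the estimate for $R$.

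We return to general $F$ and $G$. Put $w^t:=F_1*\Psi_t$ and $v^t:=F_1*(\partial_s\varphi)_t$. Then $U^t:=|R^t|+|v^t|+|w^t|$ has the required bounds. Since $\partial_sF_i=\partial_iF_1$, we have $F_i*\Psi_t=t\,\partial_iv^t$. Hence
$$(F\cdot G)*\Psi_t=R^t+G_1^tw^t-t\,v^t\dv_y(G')^t+t\dv_y\big(v^t(G')^t\big).$$
We convolve with $\zeta_{Lt}$ in $y$, and integrate by parts in the last term. Using the first bound in \eqref{bloch}, we obtain
$$|T_{t,L}(F\cdot G)(s,y)|\leq\frac C{(Lt)^{n-1}}\int_{|z-y|<Lt}\Big(1+|G_1^t|+\frac{|G^t|}L\Big)(s,z)\,U^t(s,z)\,dz.$$
By the second bound in \eqref{bloch}, the expression in parentheses is at most $CW_{t,L}(s,y)$.
\end{proof}

We can now prove the main estimate.

\begin{thm}\label{main}
For $f\in\cH^1_d$ and $g\in\BMO_d$,
$$\|f\wedge g\|_{\Hsh}\leq C\|f\|_{\cH^1}\|g\|_{\BMO^+}.$$
\end{thm}

\begin{proof}
The pull-back by an isometry $\tau$ preserves closed forms, and multiplies the $\BMO^+$ norm by at most $C\log(e+|\tau(0)|)$. In view of \eqref{bgk} and \eqref{reduce}, it is enough to prove that $[F\cdot G]\leq C$ for $F$ and $G$ as in Lemma \ref{plate}.

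Put $\gamma(s):=\int|G(s,y)|\chi_0(s,y)\,dy$ and $b:=\HL(\beta+\gamma)$. By Lemma \ref{key} and the John-Nirenberg inequality on $\bR$, the function $\beta$ is exponentially integrable on $(-5,5)$. So is $\gamma$, by the inequalities of Jensen and of John-Nirenberg on $\bR^n$. Hence $\|e^{c_0(\beta+\gamma)}-1\|_{L^2(\bR)}\leq C$ for some uniform $0<c_0\leq1$. Jensen's inequality gives $e^{c_0b}\leq1+\HL(e^{c_0(\beta+\gamma)}-1)$, and so
\begin{equation}\label{exp}
\int_{-1}^1e^{c_0b(s)}\,ds\leq C.
\end{equation}

Let $|s|<1$ and $|s'-s|<t<1$. Then
$$\int_{\bB'}|G_1^t(s',y)|^2dy\leq\frac Ct\int_{s-2t}^{s+2t}\beta\leq Cb(s),$$
and in the same way $\int_{\bB'}|G^t(s',y)|\,dy\leq Cb(s)$. As $\sqrt b\leq L+b/L$, we get
$$\|W_{t,L}(s',\cdot)\|_{L^1(\bB')}\leq C\big(L+b(s)/L\big).$$
Lemma \ref{plate} and the inequality $\|WV\|_{1/2}\leq\|W\|_1\|V\|_1$ now give
$$\|T_{t,L}(F\cdot G)(s',\cdot)\|_{L^{1/2}(\bB')}\leq C\big(L+b(s)/L\big)\int_{\bR^{n-1}}U^t(s',z)\,dz.$$
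By Minkowski's inequality,
$$S_L(F\cdot G)(s)\leq\big(L+b(s)/L\big)k(s),\qquad k(s):=C\int_{\bR^{n-1}}\cA U(s,z)\,dz.$$
The function $k$ does not depend on $L$, and $\|k\|_1\leq C$.

Let $u:=S_L(F\cdot G)(s)$. If $u\leq e^{c_0b(s)}$, then $\Phi_L(u)\leq e^{c_0b(s)}$. Otherwise $\log(e+u)\geq c_0b(s)$, and $\Phi_L(u)\leq k(s)/c_0$. Thus
$$\sup_L\Phi_L\big(S_L(F\cdot G)\big)\leq e^{c_0b}+k/c_0\quad\text{a.e. on }(-1,1).$$
By \eqref{exp} and \eqref{type}, $[F\cdot G]\leq C$.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{main} and Lemma \ref{example}. We have now proved that $\Hsq\subset\cX_\ell\subset\Hsh$. With Lemma \ref{tensor}, these inclusions give Theorem \ref{B} (ii). They also give Theorem \ref{B} (iii): if the condition on $\Phi$ holds, the space is contained in $\Hsq$, and if it fails, Lemma \ref{example} applies.

\section{Two optimality statements}

It remains to prove parts (ii) and (iii) of Theorem \ref{C}.

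\begin{prop}
Let $\omega:=\Delta\varphi$ and $t_j:=\exp(-4^j)$. The distribution $h:=\sum_{j\geq1}j^2\omega_{t_j}$ belongs to $\Hsq(\bR^n)$ and is not a sum of $n-1$ div-curl products.
\end{prop}

\begin{proof}
The first assertion follows from (H2), since $\sum j^22^{-j}<\infty$. Let $j$ be large, and put $t:=t_j$, $L:=4^j$ and
$$\mathcal N(h):=(Lt)^{n-1}\int_{-t}^t|T_{t,L}h(s,0)|\,ds.$$
Let $\psi:=\int\Psi\,dy=\int\omega\,dy$. As $\zeta$ is constant near $0$,
$$\mathcal N(\omega_t)=\zeta(0)\int_{-1}^1|\psi*\psi|\,ds.$$
This is positive, because $\psi*\psi(0)=\|\psi\|_2^2$. For $m\neq j$ we have
$$\mathcal N(\omega_{t_m})\leq C\|\omega_{t_m}*\Psi_t\|_1\leq C\min(t_m/t,t/t_m).$$
Therefore $\mathcal N(h)\geq cj^2-C$.

Suppose that $h$ is a sum of $n-1$ products $F\cdot G$. Some unit vector is orthogonal to the $n-1$ vectors $G^t(0)$. Since $h$ and $\varphi$ are radial, we may rotate the fields so that this vector is $e_1$. Their norms stay bounded independently of $j$. For $|s|<t$ we then have $|G_1^t(s,0)|\leq C$ by \eqref{bloch}, and $|G^t(s,0)|\leq C\log(1/t)=CL$. So $W_{t,L}(s,0)\leq Cj$ for each product. Lemma \ref{plate}, with the bound $\|U^t\|_1\leq C$, gives $\mathcal N(h)\leq Cj$. This is a contradiction for large $j$.
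\end{proof}

Theorem \ref{C} (iii) is an immediate consequence of our last proposition.

\begin{prop}
For every nonnegative $k\in L^\theta(\bR^n)$ there are finitely many $f_i\in\cH^1_d$ and $g_i\in\BMO_d$ such that $k\leq\sum_i\cM(f_i\wedge g_i)$ a.e.
\end{prop}

\begin{proof}
We first note that the pointwise product satisfies
\begin{equation}\label{pointwise}
|f(x)\wedge g(x)|\leq\cM(f\wedge g)(x)\quad\text{a.e.}
\end{equation}
This is clear when $f$ is a finite combination of closed atoms. In general, let $f^{(m)}$ be the partial sums of an atomic decomposition of $f$. By \eqref{bgk}, along a subsequence, $f^{(m)}\to f$ and $\cM((f-f^{(m)})\wedge g)\to0$ a.e. This gives \eqref{pointwise}.

Next we construct the $g_i$. The function $v:=\sqrt{e+k}\,(e+|x|)^{-n-1}$ is integrable, because $\sqrt{e+k}\leq C(1+\theta(x,k))\log(e+|x|)$. By the theorem of Coifman and Rochberg \cite{CR}, $\log\HL v\in\BMO$. So
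$$b:=2\log\HL v+(2n+3)\log(e+|x|)$$
is in $\BMO$. Moreover $b\geq\log(e+k)+\log(e+|x|)$ a.e., so $k/b\in L^1$. The Riesz transforms $R_iR_jb$ are in $\BMO$ and are defined up to constants, which we choose so that $\sum R_i^2b=-b$. Let $J(i)$ be an $(n-\ell-1)$-tuple not containing $i$. The forms
$$g_i:=\sum_j(R_iR_jb)\,e^j\wedge e^{J(i)},\qquad1\leq i\leq n,$$
belong to $\BMO_d$, and $b\leq\sum|g_i|$.

Finally, let $w\geq k/b$ be positive, lower semicontinuous and integrable, and let $A\geq2$. For $m\in\bZ$, take a Whitney decomposition of $\Omega_m:=\{w>A^m\}$ into cubes with $2Q\subset\Omega_m$. Split it into classes $\mathcal W_{m,\nu}$, $1\leq\nu\leq C$, within which the cubes $2Q$ are disjoint. For $|I|=\ell$ put
$$f_{\nu,I}:=\sum_mA^m\sum_{Q\in\mathcal W_{m,\nu}}\Theta^I_Q.$$
These forms are in $\cH^1_d$, since $\sum A^m|\Omega_m|<\infty$. Almost every $x$ lies in some $\Omega_m\setminus\Omega_{m+1}$, and then in a cube of some $\mathcal W_{m,\nu}$. For this $\nu$ we have $|f_{\nu,I}(x)-A^me^I|\leq CA^{m-1}$ for all $I$. If $A$ is large enough, it follows that
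$$\sum_{\nu,I,i}|f_{\nu,I}(x)\wedge g_i(x)|\geq\frac{A^m}2\sum_i|g_i(x)|\geq\frac{w(x)b(x)}{2A}\geq\frac{k(x)}{2A}.$$
We multiply the $f_{\nu,I}$ by $2A$ and use \eqref{pointwise}.
\end{proof}

\end{document}
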